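\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\cO{\mathcal O}\def\cJ{\mathcal J}\def\cL{\mathcal L}
\def\cN{\mathcal N}\def\cD{\mathcal D}\def\cR{\mathcal R}
\def\fM{\mathfrak M}\def\fb{\mathfrak b}\def\fm{\mathfrak m}
\def\ev{\mathrm{ev}}\def\vir{\mathcal O^{\mathrm{vir}}}
\def\NS{\mathrm{NS}}\def\Eff{\mathrm{Eff}}

\title[B\"acklund transformations in quantum $K$-theory]{B\"acklund transformations in the quantum $K$-theory of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on any smooth projective variety, every quadratic relation among divisor classes gives a discrete symmetry of genus zero quantum $K$-theory. When the $K$-ring is generated by line bundles, we obtain a B\"acklund transformation of the small quantum $K$-ring, defined over the integers and of infinite order. If this ring is reduced, the quadratic relations account for all possible leading terms of such transformations.

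For simply laced flag varieties the construction gives the discrete relativistic Toda lattice. We prove that the scalar form it takes there characterizes these varieties among Fano manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The quantum $K$-theory of a complete flag variety is governed by the relativistic Toda lattice. This was discovered by Givental and Lee \cite{GL} in type A and extended to simply laced groups in \cite{BF}; see \cite{BHIKY} for recent work. For the symplectic group, Ikeda, Iwao, Kouno, Naito and Yamaguchi \cite{IIKNY} realized the relations of \cite{KN} as conserved quantities of a Lax matrix. By refactorizing this matrix they found a B\"acklund transformation, a symmetry of the quantum $K$-ring which moves the Novikov variables. Its meaning in terms of curves is not addressed there.

Our aim is to show that such symmetries require neither a Lax matrix nor a group. Let $X$ be any smooth projective variety, and let $\kappa$ be an integral quadratic expression in divisor classes which vanishes in $H^4(X;\QQ)$. We prove that a Gaussian operator attached to $\kappa$ preserves the range of the permutation-equivariant $J$-function of $X$ (Theorem \ref{thm:flow}). The lattice of relations therefore acts by commuting discrete flows. This lattice is nonzero, for example, for all surfaces and threefolds of Picard number at least two.

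When line bundles generate the $K$-ring, each relation gives an automorphism of the ordinary small quantum $K$-ring (Theorem \ref{thm:backlund}). It lifts to a canonical transformation which is a convergent product of generalized cluster mutations and one monomial map. There is a converse when the ring is reduced (Theorem \ref{thm:converse}). Finally, the fermionic recursion of \cite{FFJMM,BF} singles out the simply laced flag varieties among Fano manifolds (Theorem \ref{thm:fano}).

B\"acklund transformations of Toda systems have been studied through cluster algebras, for instance in \cite{GSV}. On the geometric side, the closest work is that of Givental and Yan \cite{GY}. Using the adelic formalism, they show that Gaussian factors relate quantum $K$-theory to its twist by a level structure \cite{RZ}. Together with Lemma \ref{lem:trivial}, their result should give a second route to the invariance in Theorem \ref{thm:flow}. Our proof is instead a direct computation with boundary divisors. It uses a line bundle version of divisor relations like those in \cite{LP}, and it trades rational tails for marked points, as is done in wall-crossing \cite{ZZ}. Section \ref{sec:backlund} relies on the reconstruction theorem of \cite{Gi} and the shift operators of \cite{IMT}.

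\subsection*{Organization}
In Section \ref{sec:flows}, we construct the discrete flows for an arbitrary variety. In Section \ref{sec:backlund}, we pass to the small quantum $K$-ring and prove the two converse statements. An identity used in Section \ref{sec:flows} is proved in Appendix \ref{sec:appendix}.

\section{The discrete flows}\label{sec:flows}

\subsection{Preliminaries: the $J$-function}

Let $X$ be a connected smooth complex projective variety. Let $\NS$ be its N\'eron--Severi group modulo torsion, with basis $l_1,\dots,l_r$. Let $\Eff$ be the monoid of effective curve classes in $H_2(X;\ZZ)/\text{torsion}$. Choose line bundles $P^\mu$ ($\mu\in\NS$), multiplicative in $\mu$, with $c_1(P^\mu)=-\mu$. Let $K\subset H^*(X;\QQ)$ be the image of the algebraic $K$-ring $K^0(X)$ under the Chern character. Classes on $X$ are compared in $K$.

For $0\ne w\in\Eff$, let $M_w$ be the moduli stack of genus zero stable maps to $X$ with a marked point $x_0$, called the \emph{root}, and a finite unordered set of further marked points $x_i$. Each $x_i$ carries a label $0\neq v_i\in\Eff$. We require that the \emph{weight}, meaning the degree of the map plus the sum of the labels, be $w$. Thus $M_w$ is a finite disjoint union of quotients of spaces $\overline M_{0,1+n}(X,\beta)$ by permutation groups. We write $\ev_i$ for the evaluation maps, $L_i$ for the cotangent lines, and $\vir$ for the virtual structure sheaf \cite{Le}.

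An \emph{input} is a series $t=\sum_{v\ne0}Q^vt_v(q)$ with $t_v\in K^0(X)[q^{\pm1}]$. Write $t_v=\sum_jV_{v,j}q^j$ with $\ZZ/2$-graded vector bundles $V_{v,j}$, and put
\[
\langle t\rangle=\bigotimes_{i\neq0}\Bigl(\bigoplus_j\ev_i^*V_{v_i,j}\otimes L_i^{j}\Bigr)
\]
on $M_w$. Permutations of the points act with the Koszul sign rule. Givental's permutation-equivariant $J$-function is
\begin{equation}\label{eq:J}
\cJ(t)=1-q+t+\sum_{w\ne0}Q^w\,\ev_{0*}\Bigl(\frac{\langle t\rangle\,\vir}{1-qL_0}\Bigr).
\end{equation}
The ordinary small $J$-function is $J=\sum Q^\beta J_\beta=\cJ(0)/(1-q)$.

By the virtual Kawasaki formula \cite{To}, the series $\cJ(t)$ depends only on the image of $t$ in $K$. The coefficients of the last sum in \eqref{eq:J} are rational functions of $q$ which vanish at infinity and have poles only at roots of unity; see \cite{GT}. Hence $1-q+t$ is the Laurent polynomial part of $\cJ(t)$. We denote by $\cL$ the set of all series $\cJ(t)$.

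\subsection{Twisting by boundary divisors}

Let $\fM_w$ be the stack of genus zero prestable curves with a root, labelled points, and an effective class on each component, of total weight $w$. Components of class zero must have at least three special points. This stack is smooth and of finite type \cite{Co}, and $M_w$ maps to it.

Each node cuts off a \emph{tail}, the side which does not contain the root. By stability, a tail has nonzero weight, and a tail properly contained in another has strictly smaller weight. The nodes whose tail has weight $v$ define a normal crossings divisor $D_v\subset\fM_w$. For a function $k:\Eff\to\ZZ$, put
\[
\cN_k=\cO\Bigl(-\sum_vk(v)D_v\Bigr),
\]
and use the same letter for its pull-back to $M_w$. For $m\in\ZZ$, let $\varphi_m(x)=(x^m-1)/(1-x)$, a Laurent polynomial.

Twisting by $\cN_k$ amounts to a change of input. Given an input $s$, define another one by
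\begin{equation}\label{eq:sprime}
s'=\sum_{v\neq0}Q^v\,\ev_{0*}\bigl(\varphi_{k(v)}(qL_0)\,\langle s\rangle\,\cN_k\,\vir\bigr),
\end{equation}
where the coefficient of $Q^v$ is computed on $M_v$. Then on $M_w$ we have
\begin{equation}\label{eq:twist}
\ev_{0*}\Bigl(\frac{\langle s\rangle\,\cN_k\,\vir}{1-qL_0}\Bigr)
=\ev_{0*}\Bigl(\frac{\langle s+s'\rangle\,\vir}{1-qL_0}\Bigr).
\end{equation}
We prove \eqref{eq:twist} in Appendix \ref{sec:appendix}.

\subsection{The line bundle of a quadratic form}

Let $\kappa=\sum_{a\le b}\kappa_{ab}l_al_b$ with $\kappa_{ab}\in\ZZ$. For a curve class $\beta$, put
\[
\kappa(\beta)=\sum\kappa_{ab}(l_a\cdot\beta)(l_b\cdot\beta),\qquad
\kappa'(\beta)=\sum\kappa_{ab}\bigl((l_a\cdot\beta)l_b+(l_b\cdot\beta)l_a\bigr)\in\NS.
\]
We call $\kappa$ a \emph{relation} if $\sum\kappa_{ab}\,l_a\cup l_b=0$ in $H^4(X;\QQ)$.

\begin{example}
For $G/B$, the relations are the integral quadratic forms on the coroot lattice which are invariant under the Weyl group. For a surface, they form a lattice of rank $r(r+1)/2-1$. For a threefold, the rank is at least $r(r-1)/2$.
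\end{example}

Let $\pi:C\to M_w$ be the universal curve and $f:C\to X$ the universal map. For line bundles $A,B$ on $C$, let $(A,B)$ be their Deligne pairing \cite{De}. It is a line bundle on $M_w$, multiplicative in each argument. It satisfies $(\pi^*E,B)=E^{\deg B}$, and $(\cO(Z),B)$ is the norm of $B|_Z$ when $Z$ is a divisor \'etale over the base. Put
\[
\lambda_\kappa=\bigotimes_{a\le b}(f^*P^{-l_a},f^*P^{-l_b})^{\kappa_{ab}}.
\]

\begin{lemma}\label{lem:identity}
For every $\kappa$, there is an isomorphism of line bundles on $M_w$:
\[
L_0^{-\kappa(w)}\otimes\ev_0^*P^{\kappa'(w)}\cong
\lambda_\kappa^{-1}\otimes\cN_\kappa\otimes\bigotimes_{i\ne0}\bigl(L_i^{\kappa(v_i)}\otimes\ev_i^*P^{\kappa'(v_i)}\bigr).
\]
\end{lemma}

\begin{proof}
The universal curve over $\fM_w$ has smooth total space. Let $Z_v$ be the divisor on it formed by the tails of weight $v$. The bundle $\cO(Z_v)$ has total degree $0$ on each fibre. It has degree $-1$ on each tail of weight $v$, and degree $0$ on every other tail. For $\mu\in\NS$, consider the following bundles on $C$:
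\[
F_\mu=f^*P^{-\mu}\Bigl(\sum_{i\ne0}(\mu\cdot v_i)x_i\Bigr),\qquad
E_\mu=\cO\Bigl((\mu\cdot w)x_0-\sum_v(\mu\cdot v)Z_v\Bigr).
\]
They have the same degree on each fibre and on each tail, hence on each component. Since the genus is zero, $F_\mu\cong E_\mu\otimes\pi^*G_\mu$ for a line bundle $G_\mu$. Restriction to $x_0$ gives $G_\mu=L_0^{\mu\cdot w}\otimes\ev_0^*P^{-\mu}$.

On the smooth stack $\fM_w$, the pairing $(\cO(Z_v),\cO(Z_{v'}))$ is canonically trivial off the boundary. Its order along a boundary divisor is an intersection number on a smoothing of a curve with one node. It is therefore $\cO(-D_v)$ if $v=v'$, and trivial otherwise. Moreover $(\cO(x_0),\cO(x_0))=L_0^{-1}$, and $x_0$ is disjoint from $Z_v$. Writing $\chi=l_al_b$, we obtain
\[
(F_{l_a},F_{l_b})\cong(E_{l_a},E_{l_b})\otimes G_{l_a}^{l_b\cdot w}\otimes G_{l_b}^{l_a\cdot w}
\cong L_0^{\chi(w)}\otimes\ev_0^*P^{-\chi'(w)}\otimes\cN_\chi.
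\]
On the other hand, the definition of $F_\mu$ gives
\[
(F_{l_a},F_{l_b})\cong\lambda_\chi\otimes\bigotimes_{i\ne0}\bigl(L_i^{-\chi(v_i)}\otimes\ev_i^*P^{-\chi'(v_i)}\bigr).
\]
Comparing the two expressions proves the lemma for $\chi$. The general case follows by taking products.
\end{proof}

\begin{lemma}\label{lem:trivial}
If $\kappa$ is a relation, then $\ev_{0*}(F\otimes\lambda_\kappa^{\pm1})=\ev_{0*}(F)$ in $K$ for every coherent sheaf $F$ on $M_w$.
\end{lemma}

\begin{proof}
We first show that automorphism groups act trivially on the fibres of $\lambda_\kappa$. Fix a stable map $f:C_0\to X$. Take general rational sections $\sigma,\sigma'$ of $P^{-l_a},P^{-l_b}$ on $X$. Their pull-backs to $C_0$ have disjoint divisors which avoid the nodes. The symbol $(f^*\sigma,f^*\sigma')$ is then a basis of the fibre of the Deligne pairing, and every automorphism of the stable map fixes it.

Thus $\lambda_\kappa$ descends to a line bundle $\bar\lambda$ on the coarse moduli space $\bar M$, which is projective. For every algebraic cycle $Z$ we have
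\[
c_1(\lambda_\kappa)\cap Z=\pi_*\Bigl(f^*\bigl(\textstyle\sum\kappa_{ab}\,l_a\cup l_b\bigr)\cap\pi^*Z\Bigr),
\]
and this vanishes in rational homology. Let $\bar F$ be the push-forward of $F$ to $\bar M$, and let $\tau$ be the Riemann--Roch transformation of Baum, Fulton and MacPherson. Then
\[
\tau(\bar F\otimes\bar\lambda^{\pm1})=e^{\pm c_1(\bar\lambda)}\cap\tau(\bar F)=\tau(\bar F)
\quad\text{in }H_*(\bar M;\QQ).
\]
Pushing forward to $X$ gives the assertion.
\end{proof}

\subsection{The time evolution}

Define the \emph{Gaussian} $\gamma_\kappa$ on $K(q)[[Q]]$, and on inputs, by
\[
\gamma_\kappa(Q^\beta x)=q^{\kappa(\beta)}Q^\beta P^{\kappa'(\beta)}x\qquad(x\in K(q)).
\]
Clearly $\gamma_{\kappa_1}\gamma_{\kappa_2}=\gamma_{\kappa_1+\kappa_2}$.

\begin{thm}\label{thm:flow}
Let $X$ be a smooth projective variety and $\kappa$ a relation. Then $\gamma_\kappa\cL=\cL$. More precisely, for every input $t$ we have
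\[
\gamma_\kappa\cJ(t)=\cJ(s+s'),
\]
where $s=\gamma_\kappa t$ and $s'$ is given by \eqref{eq:sprime} with $k=\kappa$. In particular, the lattice of relations acts on inputs by commuting discrete flows.
\end{thm}

\begin{proof}
On $M_w$, write
\[
q^{\kappa(w)}\ev_0^*P^{\kappa'(w)}=(qL_0)^{\kappa(w)}\cdot L_0^{-\kappa(w)}\ev_0^*P^{\kappa'(w)},
\]
and apply Lemma \ref{lem:identity} to the second factor. The product over the marked points turns $\langle t\rangle$ into $\langle s\rangle$. By Lemma \ref{lem:trivial}, applied to each coefficient of the expansion in $q$, we may drop $\lambda_\kappa^{-1}$. Hence
\[
\gamma_\kappa\cJ(t)=1-q+s+\sum_{w\ne0}Q^w\,\ev_{0*}\Bigl(\frac{(qL_0)^{\kappa(w)}}{1-qL_0}\,\langle s\rangle\,\cN_\kappa\,\vir\Bigr).
\]
Now use $x^m/(1-x)=\varphi_m(x)+1/(1-x)$. The first summand contributes $s'$. By \eqref{eq:twist}, the second contributes the last sum in $\cJ(s+s')$. This proves the formula and the inclusion $\gamma_\kappa\cL\subset\cL$. The same argument for $-\kappa$ gives equality.
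\end{proof}

\begin{example}\label{ex:P1}
One step of the flow takes $t=0$ to an input $u$. If $\kappa(\beta)\geq0$, Lemmas \ref{lem:identity} and \ref{lem:trivial} give
\[
u_\beta=-P^{\kappa'(\beta)}\sum_{i=1}^{\kappa(\beta)}q^{\kappa(\beta)-i}\,\ev_{0*}(L_0^{-i}\vir),
\]
computed on $\overline M_{0,1}(X,\beta)$. For $X=\mathbb P^1$ and $\kappa(d)=d^2$, we have $J_d=\prod_{j=1}^d(1-q^jP)^{-2}$ with $P=\cO(-1)$. Expanding at $q=\infty$, we find $u=-Q$.
\end{example}

\section{B\"acklund transformation}\label{sec:backlund}

\subsection{The phase space}

Until Section \ref{sec:fano}, we assume that the topological $K$-group $K^0_{\mathrm{top}}(X)/\text{torsion}$ is spanned by algebraic line bundles, so that it equals $K$. This holds for complete flag varieties, smooth projective toric varieties and rational surfaces.

Define shift operators by $T^\mu(Q^\beta x)=q^{\mu\cdot\beta}Q^\beta P^\mu x$. Let $\cD$ be the algebra of series $\sum_{\beta\in\Eff}Q^\beta d_\beta$, where each $d_\beta$ is a Laurent polynomial in $q$ and $T$ with integer coefficients. Its specialization $\cR=\cD/(q-1)$ is commutative, with Poisson bracket
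\[
\{T^\mu,Q^\beta\}=(\mu\cdot\beta)T^\mu Q^\beta,\qquad\{T^\mu,T^\nu\}=\{Q^\beta,Q^{\beta'}\}=0.
\]
Let $\fm\subset\cR$ be the ideal of series without constant term in $Q$. Let $I\subset\cR$ be the image of the left ideal $\{D\in\cD\mid DJ=0\}$. Then $\{I,I\}\subset I$.

We use two known results. The first is from \cite[\S2]{IMT}. Let
\[
S(x)=x+\sum_{\beta\ne0}Q^\beta\ev_{0*}\Bigl(\frac{\ev_1^*x\cdot\vir}{1-qL_0}\Bigr),
\]
computed on $\overline M_{0,2}(X,\beta)$. Then $S(1)=J$, the operators $S^{-1}T^\mu S$ preserve $K[q^{\pm1}][[Q]]$, and at $q=1$ they commute with quantum multiplication. Modulo $Q$ they are multiplication by $P^\mu$. Under our assumption, $1$ therefore generates $K[q^{\pm1}][[Q]]$ over $\cD$. Putting $q=1$, we obtain the small quantum $K$-ring:
\[
QK(X)\cong\cR/I.
\]

The second is part of Givental's reconstruction theorem \cite{Gi}. For $0\ne\delta\in\Eff$, $\mu\in\NS$ and $j\in\ZZ$, the operators
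\begin{equation}\label{eq:ops}
E_{\delta,\mu}=\sum_{n\ge0}\frac{Q^{n\delta}T^{n\mu}}{(1-q)\cdots(1-q^n)},\qquad 1\pm q^jQ^\delta T^\mu
\end{equation}
map $\cL$ to itself. This is stated there with rational coefficients. It holds for integral inputs as well, because division by $1-q^n$ and taking Laurent polynomial parts preserve integrality. These operators change each coefficient of the input by an expression in coefficients of smaller degree. They are thus bijections of $\cL$.

By a \emph{B\"acklund transformation of type $\kappa$} we mean a continuous Poisson automorphism $\fb$ of $\cR$ such that
\[
\fb(I)=I,\qquad\fb(T^\mu)\in T^\mu(1+\fm),\qquad\fb(Q^\beta)\in Q^\beta T^{\kappa'(\beta)}(1+\fm).
\]
It induces an automorphism of $QK(X)$. This has infinite order if $\kappa\ne0$, since the leading term of $\fb^m(Q^\beta)$ is $Q^\beta P^{m\kappa'(\beta)}$.

\subsection{Construction}

The series in the next lemma also occurs in the Donaldson--Thomas theory of loop quivers \cite{Re}.

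\begin{lemma}\label{lem:mutation}
Conjugation by $E_{\delta,\mu}$ is an automorphism of $\cD$. Put $Y=Q^\delta T^\mu$ and $c=\mu\cdot\delta$. If $Z$ is a monomial with $ZY=q^bYZ$, then at $q=1$ this automorphism sends $Z$ to $Z\rho(Y)^{-b}$, where $\rho\in1+Y\ZZ[[Y]]$ solves $\rho=1-Y\rho^{-c}$.
\end{lemma}

\begin{proof}
We have $E_{\delta,\mu}=e(Y)$, where
\[
e(Y)=\sum_{n\ge0}\frac{q^{-cn(n-1)/2}\,Y^n}{(1-q)\cdots(1-q^n)},\qquad e(Y)-e(qY)=Y\,e(q^{-c}Y).
\]
Put $\rho_q(Y)=e(qY)/e(Y)$. Then $\rho_q=1-Ye(q^{-c}Y)/e(Y)$. For any $m\in\ZZ$, the quotient $e(q^mY)/e(Y)$ is a finite product of series $\rho_q(q^iY)^{\pm1}$. Induction on the power of $Y$ shows that $\rho_q\in1+Y\ZZ[q^{\pm1}][[Y]]$, and $\rho=\rho_1$ satisfies the stated equation. Finally,
\[
e(Y)\,Z\,e(Y)^{-1}=\frac{e(Y)}{e(q^bY)}\,Z.
\]
The same computation applies to conjugation by $e(Y)^{-1}$.
\end{proof}

For $c=0$ we get $\rho=1-Y$, which is a cluster mutation.

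\begin{thm}\label{thm:backlund}
Let $\kappa$ be a relation. There is a $Q$-adically convergent product $B_0$ of operators \eqref{eq:ops} and their inverses such that $B=B_0\gamma_\kappa$ satisfies $BJ=J$. Conjugation by $B$ preserves $\cD$, and at $q=1$ it is a B\"acklund transformation of type $\kappa$.

If $\kappa(\beta)\ne0$ for all $0\ne\beta\in\Eff$, then $J$ is the only series with constant term $1$ which is fixed by $B$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:flow}, $\gamma_\kappa\cJ(0)\in\cL$. Enumerate the nonzero effective classes as $\delta_1,\delta_2,\dots$, in order of nondecreasing degree with respect to an ample class. Suppose that we have reached a point $\cJ(t)$ with $t_{\delta_i}=0$ for $i<m$, and put $\delta=\delta_m$.

The constant term of $\cJ(t)$ is $1-q$. Hence $E_{\delta,\mu}^{\pm1}$ changes $t_\delta$ by $\pm P^\mu$, and $1\pm q^jQ^\delta T^\mu$ changes it by $\pm(1-q)q^jP^\mu$. Neither changes the earlier coefficients. These elements generate the group $K[q^{\pm1}]$, so finitely many steps make $t_\delta$ zero. In the limit we reach $\cJ(0)$. This defines $B_0$ and proves $BJ=J$.

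The Gaussian commutes with $T^\mu$, and
\[
\gamma_\kappa Q^\beta\gamma_\kappa^{-1}=q^{\kappa(\beta)}Q^\beta T^{\kappa'(\beta)}.
\]
The operators $1\pm q^jQ^\delta T^\mu$ are units of $\cD$, so conjugation by them is trivial at $q=1$. Together with Lemma \ref{lem:mutation}, this shows that conjugation by $B$ is an automorphism of $\cD$ with the required leading terms. It fixes $q$, so it induces a Poisson automorphism of $\cR$. It preserves the annihilator of $J$, hence also $I$.

For the last assertion, the coefficient of $Q^\beta$ in $BJ=J$ expresses $(q^{\kappa(\beta)}P^{\kappa'(\beta)}-1)J_\beta$ through coefficients of smaller degree. The first factor is invertible in $K\otimes\QQ(q)$.
\end{proof}

\begin{example}\label{ex:flag}
Let $X=G/B$ with $G$ simply laced, and let $\kappa(\beta)=(\beta,\beta)/2$. Let $Q_i$ and $T_i$ correspond to the simple coroots $\alpha_i^\vee$ and the fundamental weights. The fermionic recursion, proved for $J$ in \cite{BF}, says that one can take
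\begin{equation}\label{eq:fermionic}
B=\prod_iE_{\alpha_i^\vee,0}\cdot\gamma_\kappa.
\end{equation}
If $(C_{ij})$ is the Cartan matrix, we obtain the discrete relativistic Toda lattice
\[
\fb(T_i)=\frac{T_i}{1-Q_i},\qquad\fb(Q_i)=Q_i\prod_j\Bigl(\frac{T_j}{1-Q_j}\Bigr)^{C_{ij}}.
\]
For $\mathbb P^1$ it preserves $T+(1-Q)T^{-1}$. With $z=T^{-1}$, its inverse is $Q^+=z^2Q$, $z^+=z/(1-Q^+)$. This is the case $n=1$ of the transformation in \cite[\S3]{IIKNY}. For general $n$, that transformation has the leading terms prescribed by the relation $\epsilon_1^2+\dots+\epsilon_n^2$ of the symplectic flag variety, up to sign.
\end{example}

\subsection{The converse}

\begin{thm}\label{thm:converse}
Suppose that $QK(X)$ is reduced. Then a B\"acklund transformation of type $\kappa$ exists if and only if $\kappa$ is a relation.
\end{thm}

\begin{proof}
One direction is Theorem \ref{thm:backlund}. Conversely, let $\fb$ be of type $\kappa$. Put $\Lambda=\QQ[[Q]]$, the completed monoid algebra of $\Eff$. Put $p_a=\log T^{l_a}$ and $\widehat\cR=\Lambda[[p_1,\dots,p_r]]$. The classes $P^\mu-1$ are nilpotent, so $\cR\to QK(X)$ extends to a surjection from $\widehat\cR$ onto $A=(K\otimes\QQ)[[Q]]$, equipped with the quantum product. Its kernel $\widehat I$ is stable under $\fb$ and closed under the bracket. The algebra $A$ is finite and free over $\Lambda$. It is generically \'etale, because $QK(X)$ is reduced.

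Give $p_a$ weight $1$, and give $Q^\beta$ twice its degree with respect to an ample class. Then $\fb-1$ raises weights. Hence $\xi=\log\fb$ is a Poisson derivation which preserves $\widehat I$, and
\[
\xi(p_a)\in\fm\widehat\cR,\qquad\xi(Q^\beta)\in Q^\beta\bigl(\log T^{\kappa'(\beta)}+\fm\widehat\cR\bigr),
\]
where we take closures of ideals. Contracting $\xi$ with the symplectic form $\sum dp_a\wedge d\log Q_a$ gives a closed form. Its $Q^\beta$-components with $\beta\ne0$ are exact, and its $Q^0$-component is $\pm d\sum\kappa_{ab}p_ap_b$. Thus $\xi=\{h,\cdot\}$, where $h\equiv\sum\kappa_{ab}p_ap_b$ modulo $Q$.

Let $\partial_\mu$ be the derivation of $\Lambda$ with $\partial_\mu Q^\beta=(\mu\cdot\beta)Q^\beta$. It extends uniquely to $A\otimes\operatorname{Frac}\Lambda$. Every element of $\widehat\cR$ is congruent modulo $\widehat I^2$ to a polynomial in $p$, by division by the squares of the characteristic polynomials of the $p_a$. We may therefore use the chain rule at each generic point of $\operatorname{Spec}A$.

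There the tangent space is spanned by the $r$ lifts of the $\partial_{l_a}$. The conormal space has dimension $r$ and is spanned by the $dg$ with $g\in\widehat I$. Since $\{\widehat I,\widehat I\}\subset\widehat I$, the conormal space is Lagrangian. Since $\{h,\widehat I\}\subset\widehat I$, it contains $dh$. Hence the image $\bar h\in A$ satisfies $\partial_\mu\bar h=0$ for all $\mu$.

It follows that the traces $\operatorname{tr}(\bar h^m)\in\Lambda$ are constant for $m\geq1$. They vanish at $Q=0$, where $\bar h$ is a nilpotent cohomology class. So $\bar h$ is nilpotent, and therefore zero. At $Q=0$ we have $p_a=-l_a$, and we conclude that $\sum\kappa_{ab}\,l_a\cup l_b=0$.
\end{proof}

\subsection{A characterization of flag varieties}\label{sec:fano}

We now drop the assumption on the $K$-ring. In \eqref{eq:fermionic}, the operator $B_0$ is multiplication by a scalar series. This property is very restrictive. The use of a quadratic relation to bound the fibres of contractions, in the proof below, follows \cite{WW,Wa}.

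\begin{thm}\label{thm:fano}
Let $X$ be a Fano manifold, and let $\kappa$ be a relation which is positive on all nonzero effective classes. The following are equivalent:
\begin{enumerate}
\item $\gamma_\kappa J=FJ$ for some $F\in\QQ(q)[[Q]]$.
\item $X\cong G/B$ with $G$ simply laced, and $\kappa(\beta)=(\beta,\beta)/2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Example \ref{ex:flag}, (2) implies (1). Assume (1). If $\beta$ is indecomposable in $\Eff$, then
\begin{equation}\label{eq:first}
(q^{\kappa(\beta)}P^{\kappa'(\beta)}-1)J_\beta=F_\beta\in\QQ(q).
\end{equation}
The first factor is invertible, so $J_\beta$ is either zero or of nonzero rank.

Let $\phi:X\to Y$ contract the extremal ray of an effective class $\beta$. Over $\QQ$, we can write $\kappa=\kappa'(\beta)^2/4\kappa(\beta)+\kappa_0$, where $\kappa_0$ is quadratic in classes orthogonal to $\beta$. Such classes are pulled back from $Y$, whereas $\kappa'(\beta)$ is $\phi$-ample. So $\kappa$ would have positive degree on any surface in a fibre. As $\kappa$ is a relation, all fibres have dimension at most one. By \cite{An} and \cite[Theorem 1.2]{Wi}, $\phi$ is then a conic bundle or the blow-up of a smooth subvariety of codimension two in a smooth variety.

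Suppose that $\phi$ is not a smooth $\mathbb P^1$-fibration. Then some fibre contains a line of class $e$ with $-K_X\cdot e=1$, and $e$ is indecomposable. The stable maps of class $e$ are embeddings of such lines. They lie in a divisor, and finitely many pass through each point. Hence $\overline M_{0,1}(X,e)$ has the expected dimension $\dim X-1$, and $\vir$ is its structure sheaf. It follows that $J_e$ has rank zero, while the first Chern class of $J_e|_{q=0}$ is a nonzero effective divisor. This contradicts \eqref{eq:first}.

Thus all elementary contractions of $X$ are smooth $\mathbb P^1$-fibrations. By \cite[Theorem 1.2]{OSWW}, $X\cong G/B$. The relation $\kappa$ is invariant under the Weyl group. For a simple root $\alpha$, put $m=\kappa(\alpha^\vee)$. Then $\kappa'(\alpha^\vee)=m\alpha$ and $(1-q)J_{\alpha^\vee}=1/(1-qP^\alpha)$. By \eqref{eq:first}, the sum $\sum_{j=0}^{m-1}(qP^\alpha)^j$ is a scalar, which forces $m=1$. All simple coroots therefore have $\kappa=1$, and (2) follows.
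\end{proof}

\section{Summary and discussions}

We have traced B\"acklund transformations in quantum $K$-theory to a geometric source which exists on any smooth projective variety. A quadratic relation makes a Deligne pairing numerically trivial. The Gaussian then becomes a twist by boundary divisors, and this twist only changes the input of the $J$-function.

The results have three limitations. First, the transformation in Theorem \ref{thm:backlund} is formal in $Q$ and depends on choices. In particular, we have not derived the closed formula of \cite{IIKNY} for $n\ge2$. Second, the statements about the small ring need generation by line bundles, although Theorems \ref{thm:flow} and \ref{thm:fano} do not. Third, we have worked without a torus action.

Over $\QQ$, and after completion at $T=1$, one can obtain a transformation of type $\kappa$ as the time-one map of a Hamiltonian flow. The point of Theorem \ref{thm:backlund} is that the coefficients can be taken to be Laurent polynomials over $\ZZ$, and that the transformation lifts to the $q$-difference module. It would be interesting to determine the varieties for which it can be chosen birational.

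\appendix

\section{Proof of Equation \eqref{eq:twist}}\label{sec:appendix}

Let $D$ be a normal crossings divisor on a smooth stack of finite type. Let $\nu_n$ be the finite unramified map from the stack of points with an unordered set of $n$ branches of $D$ through them. Let $N_i^\vee$ be the conormal lines of these branches. We claim that, in the Grothendieck group of coherent sheaves,
\begin{equation}\label{eq:nc}
\cO(-mD)=\sum_{n\ge0}\nu_{n*}\Bigl(\bigotimes_{i=1}^n\varphi_m(N_i^\vee)\Bigr).
\end{equation}
Here $\varphi_m(x)=-(1+x+\dots+x^{m-1})$ is regarded as odd for $m>0$, and $\varphi_m(x)=x^{-1}+\dots+x^m$ as even for $m<0$. Permutations act with the Koszul sign rule.

Locally, let $y_i$ be equations of the branches. If $m>0$, the tensor product of the complexes $[\cO\to\cO/y_i^m]$ resolves $\cO(-mD)$. With the sign rule, it does not depend on the numbering of the branches, so it glues. Filtering its $n$-th term by order of vanishing gives the $n$-th summand of \eqref{eq:nc}. If $m<0$, filter $\cO(-mD)=\bigotimes_iy_i^m\cO$ by the number of branches along which poles are allowed. The $n$-th graded piece is locally the sum, over sets of $n$ branches, of $\bigotimes_i(y_i^m\cO/\cO)$. Filtering by pole order gives \eqref{eq:nc} again.

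We apply this on $\fM_w$. Order the weights $v$ by nonincreasing degree, and treat the factors $\cO(-k(v)D_v)$ of $\cN_k$ in this order. At each stage we work on a smooth stack of curves with some chosen nodes, whose tails are disjoint. The pull-back of the next divisor $D_v$ has two parts: the nodes inside the chosen tails, and the remaining nodes. We keep the factor of the first part and expand the second by \eqref{eq:nc}.

A node in the second part cuts off a tail containing no chosen node, since the chosen tails have degree at least that of $v$. Distinct tails of weight $v$ are also disjoint. The enlarged set of chosen tails is therefore again disjoint.

At the end, $\cN_k$ is written as a sum of push-forwards from stacks of curves with a chosen set of disjoint tails. Such a curve consists of a root piece, with one new marked point $x_i$ of label $v_i$ for each chosen tail, together with the tails themselves, which are points of $\fM_{v_i}$. The conormal line at the $i$-th node is $L_i\otimes L_0^{(i)}$, where $L_0^{(i)}$ is the cotangent line at the root of the tail. Every node inside a chosen tail is treated at a later stage, so its factor is kept. The class being pushed forward is thus
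\[
\bigotimes_i\Bigl(\varphi_{k(v_i)}(L_i\otimes L_0^{(i)})\otimes\cN_k^{(i)}\Bigr),
\]
where $\cN_k^{(i)}$ is the bundle $\cN_k$ of the $i$-th tail.

Now apply the virtual pull-back along $M_w\to\fM_w$. It sends $\cO$ to $\vir$ and commutes with these push-forwards \cite{Qu}. By the splitting property \cite{Le}, each term becomes the virtual structure sheaf of the fibre product, over copies of $X$, of the moduli of the root piece and the stacks $M_{v_i}$. Multiply by $\langle s\rangle/(1-qL_0)$. The class $\langle s\rangle$ factors over the root piece and the tails.

Pushing forward along the $i$-th tail inserts $s'_{v_i}(L_i)$ at $x_i$, by \eqref{eq:sprime}. By the K\"unneth formula, permutations of the tails act on these insertions with the Koszul sign rule. The root piece is a point of $M_w$, each of whose labelled points carries either $s$ or $s'$. The sum over all such choices is the expansion of $\langle s+s'\rangle$. This proves \eqref{eq:twist}.

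\end{document}
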